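\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newcommand{\A}{\mathcal{A}_d}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hp}{\mathscr{H}^+}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[NC Lebesgue decomposition]{Lebesgue decomposition of non-commutative measures: short proofs and two counterexamples}
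\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positive measures on the circle are positive functionals on the disk algebra plus its conjugates. Replacing the shift by the left creation operators on the full Fock space over $\mathbb{C}^d$ gives non-commutative (NC) measures. The main theorem of Jury and Martin on these functionals states that three natural Lebesgue decompositions coincide, that the absolutely continuous and the singular NC measures form hereditary cones, and that the decomposition is additive. We show that this theorem is false for every $d \geq 2$. From one elementary construction we obtain short proofs of a corrected theorem for all $d$, and of the original theorem for $d=1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper re-examines the Lebesgue decomposition of non-commutative measures developed by Jury and Martin \cite{JM-Fatou,JM}. An \emph{NC measure} is a positive linear functional on the norm closure of $\A+\A^*$, where $\A$ is the unital norm-closed algebra generated by the $d$ left free shifts. The vacuum state $m$ takes the place of Lebesgue measure. A set of NC measures is \emph{hereditary} if it contains every NC measure lying below one of its members.

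There are three ways to split an NC measure $\mu$. Intersecting its space of Cauchy transforms with the free Hardy space gives $\mu=\mu_{ac}+\mu_s$, and defines the \emph{absolutely continuous} (AC) and the \emph{singular} NC measures. Simon's theory \cite{Simon} splits off the largest closable part of the quadratic form of $\mu$. Finally, the work of Davidson, Li and Pitts \cite{DLP} and of Kennedy \cite{Kennedy} gives weak-$*$ continuous and weak-$*$ singular parts, $\mu=\mu_{wc}+\mu_{ws}$. The main theorem of \cite{JM} consists of the following assertions (numbering refers to the arXiv version).
\begin{enumerate}
\item[(I)] The first decomposition exists and agrees with the second \cite[Theorems 4.10, 5.3, 5.4]{JM}.
\item[(II)] It also agrees with the third \cite[Theorem 8.4]{JM}.
\item[(III)] The AC and the singular NC measures are hereditary cones, and the decomposition is additive \cite[Corollaries 8.11, 8.14]{JM}.
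\end{enumerate}

Our aim was a simpler proof of this theorem. \emph{We do not prove it at full strength, because (II) and (III) are false for every $d\geq2$.} We prove the following two results instead. The terms in items (4) and (5) are defined in Section \ref{sums}.

\begin{thmA}
Let $d\geq1$ and let $\mu$ be an NC measure.
\begin{enumerate}
\item Assertion (I) holds.
\item The AC measures form a cone, the singular measures form a hereditary set, and $(\mu+\lambda)_{ac}\geq\mu_{ac}+\lambda_{ac}$ for every NC measure $\lambda$.
\item We have $\mu_{ac}\leq\mu_{wc}$, and $\mu$ is weak-$*$ continuous if and only if it lies below an AC measure. So the weak-$*$ continuous measures are the smallest hereditary cone containing the AC measures.
\item The identity $(\mu+\lambda)_{wc}=\mu_{wc}+\lambda_{wc}$ holds for every NC measure $\lambda$ if and only if $\mu$ has no dilation part.
\item The NC measures whose singular part is of von Neumann type form a cone, on which the three decompositions agree and are additive. If $d=1$, this cone contains every measure, and (I)--(III) hold.
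\end{enumerate}
\end{thmA}

\begin{thmB}
Let $d\geq2$.
\begin{enumerate}
\item There are NC measures $\mu_+,\mu_-$, each both singular and weak-$*$ singular, with $\mu_++\mu_-\geq2m$.
\item There is a non-zero singular NC measure which is weak-$*$ continuous and lies below an AC measure.
\end{enumerate}
\end{thmB}

By Theorem B(1), the singular measures are not a cone, and none of the three decompositions is additive. By Theorem B(2), the AC cone is not hereditary, and (II) fails. Remarks \ref{gap1} and \ref{gap2} locate the faulty steps in \cite{JM}.

\subsection{One construction for the three approaches}

Let $\cX$ be a shift-invariant space of formal power series. We project onto the closure of the set of GNS vectors whose Cauchy transform lies in $\cX$. When $\cX$ is the free Hardy space, this set is the domain of an adjoint operator, and (I) follows at once. A larger choice of $\cX$ gives the weak-$*$ decomposition. Beyond textbook analysis we use only the three facts stated in Section \ref{back}. In particular, we need no NC reproducing kernel theory, Toeplitz factorization, Smirnov multipliers or convergence theorems for forms, and no result of \cite{JM-Fatou,JM}.

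The closest later treatments are those of Bal, Martin and Naderi \cite{BMN}, on the circle, and of Naderi \cite{Naderi}, who extends (I) to other reference measures using reproducing kernels and forms. Assertions (II) and (III) are used by Jury, Martin and Timko \cite{JMT}. We know of no earlier counterexample to them.

Several ingredients below are borrowed. The idea that the intersection space is reducing comes from \cite[Section 4]{JM}, and for vector states on the Fock space this space is identified with the domain of an adjoint in \cite[Theorem 7.6]{JM}. Projecting onto the closure of such a domain is the standard way to extract the closable part of an operator \cite{Jorgensen,HSSS}. The Wold decomposition argument in Theorem \ref{wc} is adapted from \cite{DLP}, and the heredity of weak-$*$ continuity that it yields is \cite[Lemma 6.18]{JM}. Deducing additivity from an intertwining relation between projections follows \cite[Section 3]{JMT}. Our first example perturbs the point mass of \cite[Section 9]{JM}. The second is modelled on the inductive atomic representations of \cite{DP}, with inner polynomials in place of letters.

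\section{Background: NC measures and their Cauchy transforms}\label{back}

Inner products are linear in the second argument. We consider formal series $f=\sum_\alpha f_\alpha z^\alpha$ in non-commuting variables $z_1,\dots,z_d$, indexed by words $\alpha$. The polynomials are denoted by $\cP$. The \emph{free Hardy space}, or Fock space, $H^2$ consists of the series with square-summable coefficients.

A \emph{row isometry} is a tuple $\Pi=(\Pi_1,\dots,\Pi_d)$ of Hilbert space operators with $\Pi_j^*\Pi_k=\delta_{jk}I$. The left free shift on $H^2$, $L_kf=z_kf$, is an example. We also write $L$ for its ampliation to $\cK:=H^2\otimes\ell^2$. The vacuum state is $m(b)=\ip{1}{b1}$. We use three standard facts.
\begin{enumerate}
\item[(F1)] Every row isometry is $\pi(L)$ for a unital $*$-representation $\pi$ of $C^*(I,L)$ \cite{Cuntz,Pop-disk}.
\item[(F2)] If $S$ is a row isometry on $\cM$, then $\cM_\infty:=\bigcap_n\bigoplus_{|\alpha|=n}S^\alpha\cM$ reduces $S$. On $\cM\ominus\cM_\infty$, the tuple $S$ is unitarily equivalent to a direct sum of copies of the left free shift \cite{Pop-dil}.
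\item[(F3)] Each $A$ in the weak-$*$ closure $L^\infty_d$ of $\A$ is the strong limit of its Ces\`aro means, which are polynomials in $L$ of norm at most $\|A\|$ \cite[Section 1]{DP}.
\end{enumerate}

Given a row isometry $\Pi=\pi(L)$ on $\cH$ and $x\in\cH$, let $[x]$ be the closure of $\{p(\Pi)x:p\in\cP\}$. Define an NC measure $\omega_x$ and a \emph{Cauchy transform} $\cC_x$ by
\[ \omega_x(b):=\ip{x}{\pi(b)x},\qquad \cC_xh:=\sum_\alpha\ip{\Pi^\alpha x}{h}z^\alpha\quad(h\in\cH). \]
Then $\Ker\cC_x=[x]^\perp$. With $B_kf:=\sum_\alpha f_{k\alpha}z^\alpha$, comparison of coefficients gives
\begin{equation}\label{shift}
\cC_x\Pi_k^*h=B_k\cC_xh,\qquad \cC_x\Pi_kh=z_k\cC_xh+\ip{x}{\Pi_kh}1.
\end{equation}

A \emph{form} will mean a positive semi-definite sesquilinear form $q$ on $\cP$. Let $\cH_q$ be the associated Hilbert space and $J_q:\cP\to\cH_q$ the canonical map, which has dense range. Put
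\[ \cC_qh:=\sum_\alpha\ip{J_qz^\alpha}{h}z^\alpha\qquad(h\in\cH_q). \]
The map $\cC_q$ is injective. If $q(z_jp,z_kr)=\delta_{jk}q(p,r)$ for all $j,k,p,r$, then $\Pi_kJ_qp:=J_q(z_kp)$ defines a row isometry on $\cH_q$.

This applies to the form $q_\mu(p,r):=\mu(p(L)^*r(L))$ of an NC measure, where it is the GNS construction. We then write $\cH_\mu,J_\mu,\cC_\mu,\Pi_\mu$ and $\xi_\mu:=J_\mu1$, so that $\mu=\omega_{\xi_\mu}$ and $\cC_\mu=\cC_{\xi_\mu}$. It also applies to $q_\mu-q_\lambda$ when this difference is positive, and then exhibits $\mu-\lambda$ as some $\omega_x$. Hence $\lambda\leq\mu$ if and only if $q_\lambda\leq q_\mu$.

The \emph{Herglotz space} $\Hp(\mu)$ is the range of $\cC_\mu$, normed so that $\cC_\mu$ is unitary. This is the space $\Hp(H_\mu)$ of \cite{JM}, with each NC function replaced by its Taylor series. If $\mu=\omega_x$, the unitary $J_\mu p\mapsto p(\Pi)x$ identifies $\cH_\mu$ with $[x]$ and $\cC_\mu$ with $\cC_x|_{[x]}$. We use this identification freely. In particular, $\Hp(\omega_x)=\cC_x\cH$.

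\section{The Lebesgue decomposition and closable forms}

\begin{defn}
A linear space $\cX$ of formal series is \emph{admissible} if $1\in\cX$, and $z_kf,B_kf\in\cX$ for all $f\in\cX$ and all $k$. A form $q$ is \emph{$\cX$-continuous} if $\cC_q^{-1}\cX$ is dense in $\cH_q$, and \emph{$\cX$-singular} if $\cC_q^{-1}\cX=\{0\}$. These terms apply to an NC measure through its form.
\end{defn}

For $\cX=H^2$ this is the definition of AC and singular NC measures in \cite[Definition 4.3]{JM}.

\begin{lemma}\label{dom}
If $q\leq q_\mu$, then $EJ_\mu p:=J_qp$ defines a contraction $E:\cH_\mu\to\cH_q$, and $\cC_\mu E^*=\cC_q$.
\end{lemma}
\begin{proof}
The first claim restates the hypothesis, and $\ip{J_\mu z^\alpha}{E^*h}=\ip{J_qz^\alpha}{h}$.
\end{proof}

When $\gamma=\mu+\lambda$, we write $E_\mu:\cH_\gamma\to\cH_\mu$ and $E_\lambda:\cH_\gamma\to\cH_\lambda$ for these contractions. They intertwine the GNS row isometries, and
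\begin{equation}\label{unit}
E_\mu^*E_\mu+E_\lambda^*E_\lambda=I.
\end{equation}

\begin{thm}\label{split}
Let $\cX$ be admissible, let $\mu$ be an NC measure, and let $P$ be the orthogonal projection onto the closure of $\cC_\mu^{-1}\cX$. Put $\mu_\cX:=\omega_{P\xi_\mu}$ and $\mu_\cX^\perp:=\omega_{(I-P)\xi_\mu}$.
\begin{enumerate}
\item[(a)] The range of $P$ reduces $\Pi_\mu$, and $\mu=\mu_\cX+\mu_\cX^\perp$. The Herglotz spaces of the summands are, isometrically, $\cC_\mu\Ran P$ and $\cC_\mu\Ker P$. The first summand is $\cX$-continuous and the second is $\cX$-singular.
\item[(b)] The form of $\mu_\cX$ is the largest $\cX$-continuous form below $q_\mu$.
\item[(c)] The $\cX$-continuous measures form a cone, the $\cX$-singular measures form a hereditary set, and $(\mu+\lambda)_\cX\geq\mu_\cX+\lambda_\cX$ for every NC measure $\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) By \eqref{shift}, $\cC_\mu^{-1}\cX$ is invariant under the components of $\Pi_\mu$ and their adjoints. So $P$ commutes with them, and $\mu=\mu_\cX+\mu_\cX^\perp$. Moreover $[P\xi_\mu]=\Ran P$ and $\cC_{P\xi_\mu}=\cC_\mu P$, and likewise for $I-P$. This identifies the Herglotz spaces. The last claim holds because $\cC_\mu^{-1}\cX$ is dense in $\Ran P$ and meets $\Ker P$ trivially.

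(b) Let $q\leq q_\mu$ be $\cX$-continuous. By Lemma \ref{dom}, $E^*$ maps the dense space $\cC_q^{-1}\cX$ into $\cC_\mu^{-1}\cX$. Thus $\Ran E^*\subseteq\Ran P$, that is, $E=EP$. Hence
\[ q(p,p)=\|EPJ_\mu p\|^2\leq\|PJ_\mu p\|^2=q_{\mu_\cX}(p,p). \]

(c) Positive multiples of $\cX$-continuous measures are clearly $\cX$-continuous. Let $\gamma=\mu+\lambda$ with both summands $\cX$-continuous. As in (b), the ranges of $E_\mu^*$ and $E_\lambda^*$ lie in the closure of $\cC_\gamma^{-1}\cX$. By \eqref{unit}, this closure is $\cH_\gamma$. For arbitrary $\mu,\lambda$, the inequality follows by applying (b) to $\mu_\cX+\lambda_\cX\leq\mu+\lambda$. Finally, $\lambda\leq\mu$ implies $\Hp(\lambda)\subseteq\Hp(\mu)$ by Lemma \ref{dom}, which gives heredity.
\end{proof}

For $\cX=H^2$, this is the \emph{Lebesgue decomposition} $\mu=\mu_{ac}+\mu_s$, and we write $\cH_\mu^{ac}:=\Ran P$.

\begin{cor}\label{forms}
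A form is $H^2$-continuous if and only if it is closable in $H^2$. Consequently, $q_{\mu_{ac}}$ is the largest closable form below $q_\mu$.
\end{cor}
\begin{proof}
Regard $J_q$ as an operator with dense domain $\cP\subseteq H^2$. The form $q$ is closable exactly when $J_q$ is, that is, when $\Dom J_q^*$ is dense. Since $\ip{J_qp}{h}=\sum_\alpha\overline{p_\alpha}(\cC_qh)_\alpha$, we have $\Dom J_q^*=\cC_q^{-1}H^2$. Now apply Theorem \ref{split}(b).
\end{proof}

In \cite{JM} forms have domain $\A1$ rather than $\cP$. This makes no difference: a form below $q_\mu$ is continuous in operator norm, so it extends uniquely to $\A1$, with $\cP$ as a form core. We have proved Theorem A(1) and (2).

\begin{lemma}\label{vector}
For every $u\in\cK$, the NC measure $\omega_u$ is AC.
\end{lemma}
\begin{proof}
If $h=z^\beta\otimes v$, then $\cC_uh$ is a polynomial of degree at most $|\beta|$. The projections of these vectors onto $[u]$ have the same Cauchy transforms, and they span a dense subspace of $[u]$.
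\end{proof}

\section{Weak-$*$ continuity versus absolute continuity}

An NC measure is \emph{weak-$*$ continuous} (WC) if it extends weak-$*$ continuously to the weak-$*$ closure of $\A+\A^*$. By the Hahn--Banach theorem, this is the same as extending weak-$*$ continuously to $\mathcal{L}(H^2)$. A vector $x$ is called WC if $\omega_x$ is.

The weak-$*$ continuous functionals on $\mathcal{L}(H^2)$ are the maps $\phi(T)=\ip{x}{(T\otimes I)y}$ with $x,y\in\cK$. The corresponding series $\sum_\alpha\overline{\phi(L^\alpha)}z^\alpha$ make up the linear space
\[ \cW:=\{\cC_yx:x,y\in\cK\}. \]
Taking $y=1\otimes v$ shows that $H^2\subseteq\cW$. By \eqref{shift}, $\cW$ is admissible.

\begin{lemma}\label{closed}
For any row isometry on $\cH$, the set $\{(x,h):\cC_xh\in\cW\}$ is closed in $\cH\times\cH$.
\end{lemma}
\begin{proof}
By (F3), restriction to $\A$ is isometric on the predual of $L^\infty_d$, so it has norm-closed range. The condition $\cC_xh\in\cW$ says that $a\mapsto\ip{h}{\pi(a)x}$ belongs to this range, and this functional depends norm-continuously on $(x,h)$.
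\end{proof}

\begin{thm}\label{wc}
For an NC measure $\mu$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is WC;
\item[(ii)] $\cC_\mu\xi_\mu\in\cW$;
\item[(iii)] $\mu\leq\lambda$ for some AC measure $\lambda$;
\item[(iv)] $\Hp(\mu)\subseteq\cW$.
\end{enumerate}
\end{thm}
\begin{proof}
Each of (i) and (iv) clearly implies (ii). Under (iii), $\cC_\lambda^{-1}\cW$ is dense, and it is closed by Lemma \ref{closed}. So $\Hp(\mu)\subseteq\Hp(\lambda)\subseteq\cW$, which is (iv).

It remains to deduce (i) and (iii) from (ii). Write $\xi=\xi_\mu$ and $\cC_\mu\xi=\cC_yx$ with $x,y\in\cK$. Consider $S:=\Pi_\mu\oplus L$ and its invariant subspace $\cM:=[\xi\oplus y]$. The identity $\cC_\mu\xi=\cC_yx$ says that $\xi\oplus(-x)\perp\cM$.

Apply (F2) to $S|_\cM$. Since $\bigcap_n\bigoplus_{|\alpha|=n}L^\alpha\cK=\{0\}$, we have $\cM_\infty\subseteq\cH_\mu\oplus0$. Being orthogonal to $\xi\oplus(-x)$, the space $\cM_\infty$ is therefore orthogonal to $\xi\oplus y$. This vector is cyclic and $\cM_\infty$ reduces $S|_\cM$, so $\cM_\infty=\{0\}$. Thus $S|_\cM$ is unitarily equivalent to a direct sum of at most countably many left free shifts, and
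\[ \mu+\omega_y=\omega_{\xi\oplus y}=\omega_u\qquad\text{for some }u\in\cK. \]
Now $\mu=\omega_u-\omega_y$ gives (i), and $\mu\leq\omega_u$ gives (iii) by Lemma \ref{vector}.
\end{proof}

\begin{prop}\label{largest}
The space $\cH_\mu^{wc}:=\cC_\mu^{-1}\cW$ is the largest reducing subspace for $\Pi_\mu$ that consists of WC vectors.
\end{prop}
\begin{proof}
It is closed and reducing by Lemma \ref{closed} and Theorem \ref{split}. If $\cC_\mu h=\cC_yx$, then $\cC_{J_\mu p}h=\cC_{p(L)y}x\in\cW$ for all $p\in\cP$. Letting $J_\mu p\to h$ gives $\cC_hh\in\cW$, so $h$ is WC by Theorem \ref{wc}.

Conversely, let $\cM$ be a reducing subspace of WC vectors. By polarization, $\cC_gh\in\cW$ for all $g,h\in\cM$. Taking for $g$ the projection of $\xi_\mu$ onto $\cM$ gives $\cC_\mu h=\cC_gh\in\cW$.
\end{proof}

The weak-$*$ decomposition $\mu=\mu_{wc}+\mu_{ws}$ is the splitting of $\mu$ along the largest reducing subspace of WC vectors. We take this as its definition. In \cite[Section 6]{JM} the same subspace is introduced as the sum of the type-$L$ and Cuntz type-$L$ summands of \cite{Kennedy}; we do not need that description.

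By Proposition \ref{largest}, the weak-$*$ decomposition is the case $\cX=\cW$ of Theorem \ref{split}. In particular, \emph{weak-$*$ singular} means $\cW$-singular. By Lemma \ref{closed} and Theorem \ref{wc}, the $\cW$-continuous measures are exactly the WC measures, so $\mu_{wc}$ is the largest WC measure below $\mu$. Since $H^2\subseteq\cW$, we have $\cH^{ac}_\mu\subseteq\cH^{wc}_\mu$ and $\mu_{ac}\leq\mu_{wc}$. Together with Theorem \ref{wc}, this proves Theorem A(3).

\section{Sums of NC measures}\label{sums}

We use the terminology of \cite{Kennedy,JM} in the following form.

\begin{defn}
An NC measure $\mu$ is of \emph{von Neumann type} if $\cH_\mu$ contains no non-zero WC vector. It has \emph{no dilation part} if $\cH_\mu\ominus\cH_\mu^{wc}$ contains no non-zero WC vector.
\end{defn}

A contraction $E$ that intertwines two row isometries maps WC vectors to WC vectors, because $\omega_{Eg}\leq\omega_g$ and the WC cone is hereditary. This applies to reducing projections. Therefore $\mu$ has no dilation part exactly when all WC vectors of $\cH_\mu$ lie in $\cH_\mu^{wc}$, and $\mu_s$ is of von Neumann type exactly when they all lie in $\cH_\mu^{ac}$.

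\begin{thm}\label{add}
An NC measure $\mu$ satisfies $(\mu+\lambda)_{wc}=\mu_{wc}+\lambda_{wc}$ for every NC measure $\lambda$ if and only if it has no dilation part.
\end{thm}
\begin{proof}
Write $Q_\nu$ for the projection onto $\cH_\nu^{wc}$. Suppose that $\mu$ has no dilation part, and let $\gamma=\mu+\lambda$. For $\nu\in\{\mu,\lambda\}$, Lemma \ref{dom} gives
\begin{equation}\label{iff}
h\in\cH_\nu^{wc}\iff E_\nu^*h\in\cH_\gamma^{wc}.
\end{equation}
Let $g\in\cH_\gamma^{wc}$. Then $E_\mu g$ is WC, so it lies in $\cH_\mu^{wc}$. By \eqref{unit} and \eqref{iff},
\[ E_\lambda^*E_\lambda g=g-E_\mu^*E_\mu g\in\cH_\gamma^{wc}, \]
and so $E_\lambda g\in\cH_\lambda^{wc}$. For both values of $\nu$, then, $E_\nu$ and $E_\nu^*$ respect the weak-$*$ continuous subspaces, that is, $E_\nu Q_\gamma=Q_\nu E_\nu$. Using \eqref{unit} again,
\[ \|Q_\gamma J_\gamma p\|^2=\|Q_\mu J_\mu p\|^2+\|Q_\lambda J_\lambda p\|^2\qquad(p\in\cP), \]
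which is the required identity.

Conversely, suppose that $w\perp\cH_\mu^{wc}$ is a non-zero WC vector. Put $\eta:=(I-Q_\mu)\xi_\mu$ and $\lambda:=\omega_{\eta+w}$. Every $h\in[\eta+w]$ is orthogonal to $\cH_\mu^{wc}$, so $\cC_{\eta+w}h=\cC_\mu h+\cC_wh$. Here $\cC_wh\in\cW$ by Theorem \ref{wc}, while $\cC_\mu h\notin\cW$ unless $h=0$. Thus $\lambda_{wc}=0$. On the other hand, $\omega_w\leq2\omega_\eta+2\omega_{\eta+w}=2\mu_{ws}+2\lambda$. Hence $(\mu+\lambda)_{wc}\geq\mu_{wc}+\frac12\omega_w$, and additivity fails.
\end{proof}

\begin{cor}\label{vN}
The NC measures whose singular part is of von Neumann type form a cone. On this cone $\mu_{ac}=\mu_{wc}$, and $\mu\mapsto\mu_{ac}$ is additive.
\end{cor}
\begin{proof}
For such a measure $\mu$, all WC vectors lie in $\cH_\mu^{ac}$. So $\cH_\mu^{ac}=\cH_\mu^{wc}$ and $\mu$ has no dilation part. If $\gamma=\mu+\lambda$ is a sum of two such measures and $g\in\cH_\gamma$ is WC, then $E_\mu g\in\cH_\mu^{ac}$ and $E_\lambda g\in\cH_\lambda^{ac}$. Lemma \ref{dom} and \eqref{unit} give $g\in\cH_\gamma^{ac}$, so $\gamma_s$ is of von Neumann type. Additivity follows from Theorem \ref{add}.
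\end{proof}

\begin{cor}
If $d=1$, then $\mu_s$ is always of von Neumann type, assertions (I)--(III) hold, and $\mu=\mu_{ac}+\mu_s$ is the classical Lebesgue decomposition.
\end{cor}
\begin{proof}
Here $\mu$ is a measure on the circle, $\cH_\mu$ is the closure of $\cP$ in $L^2(\mu)$, and $\omega_g=|g|^2\mu$. A WC measure has an integrable density $\ip{x(\zeta)}{y(\zeta)}_{\ell^2}$ with respect to $m$, where $x,y\in\cK$.

Let $g\perp\cH_\mu^{ac}$. Then $g\perp\Dom J_\mu^*$, so $0\oplus g$ lies in the closure of the graph of $J_\mu$. Choose polynomials with $p_n\to0$ in $L^2(m)$ and $p_n\to g$ in $L^2(\mu)$. Along a subsequence, these limits hold $m$-a.e.\ and $\mu$-a.e., respectively. Thus $|g|^2\mu$ is carried by an $m$-null set, and $g$ is not WC unless $g=0$. So $\mu_s$ is of von Neumann type.

Corollary \ref{vN} now gives (II) and additivity. Additivity makes the singular measures a cone, and (II) with Theorem \ref{wc} makes the AC cone hereditary. Finally, taking for $g$ the component of $1$ orthogonal to $\cH_\mu^{ac}$ shows that $\mu_s$ is carried by an $m$-null set, while $\mu_{ac}$ is WC and so has a density.
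\end{proof}

This completes the proof of Theorem A.

\section{Examples: failure in two or more variables}

Throughout this section $d\geq2$.

\subsection{Two singular measures whose sum is not singular}

\begin{proof}[Proof of Theorem B(1)]
Let $\cH$ have an orthonormal basis $(e_\sigma)$ indexed by the infinite words $\sigma=i_1i_2\cdots$ whose letters are eventually $1$. Define a row isometry by $\Pi_ke_\sigma:=e_{k\sigma}$, and put
\[ e:=e_{111\cdots},\qquad w:=\Pi_2e,\qquad \mu_\pm:=\omega_{e\pm w}. \]
Then $[e]=\cH$ and $\Pi_1e=e$. The vectors $\Pi^\alpha w$ are orthonormal, so $\omega_w=m$, and $\cC_w\cH\subseteq H^2$ by Bessel's inequality. By the parallelogram law,
\[ \mu_++\mu_-=2\omega_e+2m\geq2m. \]

Suppose that $\cC_{e\pm w}h\in\cW$ for one choice of sign. Then $\cC_eh\in\cW$, say $\cC_eh=\cC_yx$. For each word $\alpha$,
\[ \ip{\Pi^\alpha e}{h}=\ip{\Pi^\alpha\Pi_1^ne}{h}=\ip{L^\alpha L_1^ny}{x}\longrightarrow0\qquad(n\to\infty), \]
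because $L_1^n\to0$ weakly. Hence $h=0$. So $\mu_+$ and $\mu_-$ are weak-$*$ singular, and in particular singular.
\end{proof}

\begin{remark}\label{gap1}
The proof of \cite[Corollary 8.8]{JM} concludes that an embedding of an orthogonal direct sum is contractive because it is contractive on each summand. The two images need not be orthogonal in the target, so this does not follow.

The argument above also shows that $e\pm w$ are cyclic. For $d=2$, both $\mu_\pm$ therefore have the dilation-type GNS row isometry of \cite[Section 9]{JM}. So the assertion in \cite[Theorem 3.18]{JMT} that dilation-type measures form a cone fails as well.
\end{remark}

\subsection{A singular measure that is weak-$*$ continuous}

This example rests on the fact that an inner polynomial can be a product of two polynomials of arbitrarily small $H^2$ norm. In one variable the Cauchy--Schwarz inequality forbids this. Norms of polynomials below are $H^2$ norms.

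\begin{lemma}\label{small}
There are polynomials $c_1,c_2,\dots$ in $z_1$ alone such that
\[ \|c_n^2\|=1,\qquad\|c_n\|\leq2^{-n},\qquad\|c_jc_n\|\leq2^{-n}\quad(j<n). \]
\end{lemma}
\begin{proof}
Let $s=1+z_1+\dots+z_1^{N-1}$. Then $\|s\|^2=N$ and $\|s^2\|^2\geq1^2+\dots+N^2\geq N^3/3$. So $c:=s/\|s^2\|^{1/2}$ satisfies $\|c^2\|=1$ and $\|c\|^4\leq3/N$. Multiplication by each of $c_1,\dots,c_{n-1}$ is bounded, so we may take $c_n=c$ with $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
A word $\alpha\,2\,1\cdots1$ determines both $\alpha$ and the number of final $1$'s. Hence
\begin{equation}\label{mult}
\|fz_2g\|=\|f\|\,\|g\|\qquad(f\in H^2,\ g\in\mathbb{C}[z_1]).
\end{equation}
So right multiplication by $\theta_n:=z_2c_n^2$ is an isometry of $H^2$, and it commutes with $L$. Let $\cH$ be the Hilbert space inductive limit of these isometries. That is, there are isometries $U_n:H^2\to\cH$, $n\geq0$, whose ranges increase and have dense union, with $U_{n-1}f=U_n(f\theta_n)$. The formula $\Pi_kU_n:=U_nL_k$ defines a row isometry on $\cH$. The vectors $w_n:=U_n1$ satisfy
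\[ w_{n-1}=\theta_n(\Pi)w_n,\qquad\|p(\Pi)w_n\|=\|p\|\quad(p\in\cP), \]
and the vectors $\Pi^\alpha w_n$ span a dense subspace. Put
\[ x:=\sum_{n\geq1}c_n(\Pi)w_n\in\cH,\qquad u:=\bigoplus_{n\geq1}2^{n/2}c_n\in\cK. \]
Both series converge by Lemma \ref{small}. We show that $\nu:=\omega_x$ has the stated properties.

For $p\in\cP$, the Cauchy--Schwarz inequality gives
\[ \|p(\Pi)x\|^2\leq\Big(\sum_{n\geq1}\|pc_n\|\Big)^2\leq\sum_{n\geq1}2^n\|pc_n\|^2=\|p(L)u\|^2. \]
Thus $\nu\leq\omega_u$. The measure $\omega_u$ is AC by Lemma \ref{vector}, and so $\nu$ is WC by Theorem \ref{wc}.

Now fix $k\geq0$ and a word $\alpha$. For $n>k$ set
\[ p_n:=z^\alpha\,\theta_{k+1}\cdots\theta_{n-1}\,z_2c_n. \]
Then $p_n(\Pi)c_n(\Pi)w_n=\Pi^\alpha w_k$. By \eqref{mult} and Lemma \ref{small},
\[ \|p_n\|=\|c_n\|\leq2^{-n},\qquad\|p_n(\Pi)x-\Pi^\alpha w_k\|\leq\sum_{j\neq n}\|p_nc_j\|=\sum_{j\neq n}\|c_nc_j\|\leq n2^{-n}. \]
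In particular $x\neq0$, so $\nu\neq0$. If $h\in\cH$ and $\cC_xh\in H^2$, then
\[ \ip{\Pi^\alpha w_k}{h}=\lim_n\ip{p_n(\Pi)x}{h}=\lim_n\ip{p_n}{\cC_xh}_{H^2}=0. \]
Since $k$ and $\alpha$ were arbitrary, $h=0$. Hence $\Hp(\nu)\cap H^2=\{0\}$, and $\nu$ is singular.
\end{proof}

\begin{remark}
The form of $\omega_u+\nu$ lies between $q_{\omega_u}$ and $2q_{\omega_u}$, so it is closable. Thus $(\omega_u+\nu)_{ac}=\omega_u+\nu$, whereas $(\omega_u)_{ac}+\nu_{ac}=\omega_u$. The Lebesgue decomposition therefore fails to be additive even among WC measures, and Theorem \ref{add} does not hold with $ac$ in place of $wc$.
\end{remark}

\begin{remark}\label{gap2}
In \cite{JM}, the implication from WC to AC rests on Corollary 7.17. In the notation used there, the proof takes the partial isometry in the polar decomposition of $Y^*$ to be unitary, which requires $Y^*$ to have dense range. That would follow from the asserted equality $\Dom h(R)^*=\Ran S_0^{1/2}$, but the definition of $S_0$ gives only the inclusion $\subseteq$.
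\end{remark}

\end{document}
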